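\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\oint\frac{d\varphi}{2\pi}\,}

\begin{document}

\title{\bf Exact Solutions of the (2+1)-Dimensional\\ Wheeler-DeWitt Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the mean curvature half-density is used as a configuration variable, the full (2+1)-dimensional Wheeler-DeWitt equation can be renormalized explicitly and solved in closed form on every closed oriented surface. The solutions are inverse square roots of two-dimensional Dirac determinants, one for each holonomy. On the torus, we prove that the wave functions restricted to homogeneous slices obey no common linear differential equation of any finite order. The obstruction is exactly the square root of the Faddeev-Popov determinant, and removing it gives the Klein-Gordon equation of reduced phase space quantization.
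\end{abstract}

\bigskip

Vacuum gravity in 2+1 dimensions can be quantized by first solving the constraints \cite{Mon,HosNak,Carlipobs}, or by passing to holonomies \cite{Witten}. The older method of imposing the constraints on a functional of the spatial geometry has proved much harder. Carlip \cite{Carlip} found that even on a torus, the Wheeler-DeWitt equation seemed beyond explicit solution. Working without solutions, he gave evidence that wave functions at fixed York time fail to obey the reduced Schr\"odinger equation, and that Woodard's gauge-fixed inner product \cite{Woodard} lessens the discrepancy. His recent review \cite{review} reports the same obstacles. Of the later work, the closest is that of Freidel \cite{Freidel}, who expressed solutions with a nonzero cosmological constant as formal functional integrals over frames. Godet \cite{Godet} and Hirano \cite{Hirano} have studied the homogeneous reduction, in which the inhomogeneous modes are treated perturbatively or removed by gauge-fixing.

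In this paper we solve the equation of Ref.~\cite{Carlip}, with vanishing cosmological constant, in a representation Fourier conjugate to the scale factor. We keep all inhomogeneous modes, allow any genus, and make no expansion in Newton's constant. Both the operator and its solutions are defined without functional integration. We then use the solutions to replace the approximate comparisons with reduced phase space quantization by exact ones.

\section{Canonical Gravity and Spinors}

Let $\Sigma$ be a closed oriented surface with a spin structure. We set $16\pi G=\hbar=1$, so that $\pi^{ij}=\sqrt g\,(K^{ij}-g^{ij}K)$, and write
\begin{equation}
g_{ij}=\Omega^2\bar g_{ij},\qquad m=\tfrac14 K\Omega .
\end{equation}
Up to normalization, $m$ is the mean curvature half-density of surface theory \cite{KPP}. The reference metric $\bar g$ is left arbitrary, so the Weyl transformation
\begin{equation}
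(\Omega,m,\bar g)\to(e^{-\sigma}\Omega,\ e^{-\sigma}m,\ e^{2\sigma}\bar g)
\label{weyl}
\end{equation}
is a redundancy. We can use it to put $\bar g=|dz|^2$ near any given point, and we call such a choice a flat chart. Let $\pa=\pa_z$, $\pb=\pa_{\bar z}$ and $q=K_{zz}$. For a traceless variation $\delta\bar g=\mu\,d\bar z^2+\bar\mu\,dz^2$, the symplectic potential $\int\pi^{ij}\delta g_{ij}$ is, up to a total variation,
\begin{equation}
\int d^2x\,\left(8\Omega\,\delta m+4q\mu+4\bar q\bar\mu\right).
\label{theta}
\end{equation}
The momentum constraints are $\pb q=\Omega\,\pa m-m\,\pa\Omega$. Since $R=-8\Omega^{-2}\pa\pb\ln\Omega$, the Hamiltonian constraint $\sqrt g\,(K_{ij}K^{ij}-K^2-R)$ equals $8\Omega^{-2}{\cal C}$, where
\begin{equation}
{\cal C}=\Omega\,\pa\pb\Omega-\pa\Omega\,\pb\Omega-m^2\Omega^2+q\bar q .
\label{C}
\end{equation}
If $m$ and $\bar g$ are taken as coordinates, ${\cal C}$ is a homogeneous quadratic polynomial in the momenta $\Omega$, $q$ and $\bar q$.

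The classical constraints are solved by the Weierstrass representation of surfaces \cite{Kenmotsu,Kon}. Let $\xi^A$ and $\chi^A$, $A=1,2$, be spinors of opposite chirality with values in a flat bundle with holonomy $\rho:\pi_1\Sigma\to\mathrm{SL}(2,\mathbb R)$, and write $[\xi,\chi]=\epsilon_{AB}\xi^A\chi^B$. Define the Dirac operator
\begin{equation}
D=\begin{pmatrix} m&-\pa\\ \pb&-m\end{pmatrix},
\qquad\text{so that}\qquad
D\binom{\xi}{\chi}=0\iff \pb\xi=m\chi,\quad \pa\chi=m\xi .
\label{D}
\end{equation}
Given a zero mode, put $(u_1,u_2,u_3,u_4)=(\xi,\chi,\pa\xi,\pb\chi)$ and $M_{\alpha\beta}=[u_\alpha,u_\beta]$. The Dirac equation gives
\begin{equation}
M_{14}=\pb M_{12},\qquad M_{23}=-\pa M_{12},\qquad M_{34}=(\pa\pb-m^2)M_{12}.
\label{M}
\end{equation}
With $\Omega=iM_{12}$, $q=iM_{13}$ and $\bar q=-iM_{24}$, the momentum constraints follow by differentiation, and
\begin{equation}
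-{\cal C}=M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}=\Pf M .
\end{equation}
This vanishes because $M$ has rank at most two. The Hamiltonian constraint is thus a Pl\"ucker relation.

Every classical solution arises in this way. Indeed, the constraints are the integrability conditions for the linear system consisting of \eqref{D} and
\begin{equation}
\Omega\,\pa\xi=(\pa\Omega)\xi+q\chi,\qquad \Omega\,\pb\chi=(\pb\Omega)\chi+\bar q\xi .
\end{equation}
Two independent solutions with $\chi=\bar\xi$ can be normalized so that $i[\xi,\chi]=\Omega$, and their monodromy is $\rho$.

\section{The Renormalized Wheeler-DeWitt Equation}

We take wave functions to be functionals $\Psi[m,\bar g]$. By \eqref{theta}, the momenta become $(\Omega,q,\bar q)=(i/8\pi)(\cE,\cQ,\bar\cQ)$, with
\begin{equation}
\cE=-\pi\frac{\delta}{\delta m},\qquad \cQ=-2\pi\frac{\delta}{\delta\mu},\qquad \bar\cQ=-2\pi\frac{\delta}{\delta\bar\mu}.
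\end{equation}
As in frame formulations of gravity, no sign condition is imposed on $\Omega$.

The momentum constraints require $\Psi$ to be invariant under diffeomorphisms isotopic to the identity. We leave them in this form, since it is their explicit solution that makes the equation nonlocal in Ref.~\cite{Carlip}. The redundancy \eqref{weyl} is represented with a local multiplier,
\begin{equation}
\delta_\sigma\Psi=-\int d^2x\sqrt{\bar g}\;\sigma\left(\frac{\bar R}{24\pi}+\frac{2m^2}{\pi}\right)\Psi .
\label{anom}
\end{equation}
This condition is integrable, and determines $\Psi$ from its values on the usual constant curvature reference metrics.

The Hamiltonian constraint contains two functional derivatives at one point, and must be renormalized \cite{Symanzik}. We use point splitting, much as for the $T\bar T$ operator \cite{Zam}. In a flat chart around a point $X$, set
\begin{equation}
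z=X+\tfrac12\zeta,\qquad w=X-\tfrac12\zeta,\qquad \zeta=\eps e^{i\varphi},\qquad L=\ln\eps^2+2\gamma_E ,
\end{equation}
where $\gamma_E$ is Euler's constant, and let $\cE_\eps=\cE-2Lm$. The split form of \eqref{C} is
\begin{equation}
W_\eps=\av\Big\{\cE_\eps(z)\,\big[(\pa\pb-m^2)\cE_\eps\big](w)-\pa\cE_\eps(z)\,\pb\cE_\eps(w)+\cQ(z)\,\bar\cQ(w)\Big\},
\label{W}
\end{equation}
with $m^2(w)$ standing to the left of $\cE_\eps(w)$. We add the counterterm
\begin{align}
U_\eps={}&\Big[2m^3+\tfrac52(\pa\pb m)-(\pa m)\pb-(\pb m)\pa-\tfrac12m\,\pa\pb\Big]\cE_\eps\nonumber\\
&+\frac4{\eps^4}-\frac{8m^2}{\eps^2}+10m^4-4m\,\pa\pb m-2\,\pa m\,\pb m ,
\label{U}
\end{align}
evaluated at $X$. Our Wheeler-DeWitt equation is
\begin{equation}
\lim_{\eps\to0}\,(W_\eps+U_\eps)\Psi=0 ,
\label{WDW}
\end{equation}
imposed at every point and in every flat chart.

This equation is linear and local, and makes no reference to the topology or to any state. If we restore $\hbar$ and multiply by $(i\hbar/8\pi)^2$, the operator becomes ${\cal C}$ plus terms of order $\hbar$ linear in $\Omega$ and terms of order $\hbar^2$ containing no momenta. The additions to \eqref{C} therefore have the form of ordering corrections. A different constant in $L$ would only conjugate the operator by $\exp(\mathrm{const}\cdot\int m^2)$.

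\section{Exact Solutions}

Extend $D$ covariantly to arbitrary $\bar g$. Then $4D^2=-\bar\nabla^2+\frac14\bar R+4m^2$, plus off-diagonal terms linear in the gradient of $m$. This operator is of Laplace type, and has a zeta function determinant and a local heat expansion \cite{Seeley}. It will be useful to allow complex $m$ and holonomies in $\mathrm{SL}(2,\mathbb C)$; in that case bars on $\cQ$ and similar objects are only labels. Our main result is the following.

\smallskip
{\it For every closed oriented surface, spin structure and holonomy $\rho$, each branch of
\begin{equation}
Z_\rho[m,\bar g]=(\det D^2)^{-1/4}
\label{Z}
\end{equation}
satisfies the momentum constraints, the Weyl condition \eqref{anom} and the Wheeler-DeWitt equation \eqref{WDW} wherever $D$ is invertible. More precisely, $(W_\eps+U_\eps)Z_\rho=O(\eps^2L^2)$, locally uniformly in $\rho$.}
\smallskip

The domain is open and dense, since adding a generic constant to $m$ makes $D$ invertible.

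Diffeomorphism invariance holds because the spectrum of $D$ is invariant. Under \eqref{weyl}, $D\to e^{-3\sigma/2}De^{\sigma/2}$, so $\delta_\sigma\ln\det D^2$ is $-2$ times the integral of $\sigma$ against the constant term in the diagonal heat expansion. For our four-component operator that term is $-(\bar R/12+4m^2)/\pi$, and \eqref{anom} follows.

For the Hamiltonian constraint, consider the quadratic form associated with $D$,
\begin{equation}
I=\frac1{2\pi}\int d^2x\,\Big([\xi,\pb\xi]-[\chi,\pa\chi]-2m[\xi,\chi]\Big).
\end{equation}
Let $\langle u^A_\alpha(z)u^B_\beta(w)\rangle$ denote the kernel of minus the inverse Hessian of $I$, differentiated as appropriate when $\alpha$ or $\beta$ is $3$ or $4$. Up to a constant matrix, this is the kernel of $D^{-1}$. A variation $\mu$ replaces $\pb$ by $\pb-\mu\pa-\frac12(\pa\mu)$, so
\begin{equation}
\cE I=M_{12},\qquad \cQ I=M_{13},\qquad \bar\cQ I=-M_{24}.
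\label{insert}
\end{equation}
In a flat chart, with the flat bundle trivialized, we decompose
\begin{equation}
\langle u^A_\alpha(z)u^B_\beta(w)\rangle=\epsilon^{AB}S_{\alpha\beta}(z,w)+N^{AB}_{\alpha\beta}(z,w),\qquad N^{AB}=N^{BA},
\label{G}
\end{equation}
where $\epsilon^{12}=\epsilon_{12}=1$. Symmetry of the Hessian gives $S_{\alpha\beta}(z,w)=-S_{\beta\alpha}(w,z)$ and $N_{\alpha\beta}(z,w)=N_{\beta\alpha}(w,z)$.

In such a chart $D^2$ is $-\pa\pb$ plus a potential. Its Green function therefore has the Hadamard form $-\pi^{-1}(1+\eps^2V)L+V'$, where $V$ and $V'$ are as differentiable as we wish, and $V$ is built from $m$ alone. We obtain $D^{-1}$ by applying $D$. Since the singular part does not act on the index $A$, the kernel $N$ is smooth, while
\begin{equation}
a\equiv S_{11}=\frac1\zeta+\cdots,\qquad \bar a\equiv S_{22}=-\frac1{\bar\zeta}+\cdots,\qquad b\equiv S_{12}=-mL+\cdots .
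\label{had}
\end{equation}
Apart from the two poles shown, each of these functions is a regular function plus $L$ times another. We define the finite parts
\begin{equation}
b_0=\lim_{\eps\to0}\av(b+mL),\qquad t=\lim_{\eps\to0}\av\pa_wa,\qquad \bar t=-\lim_{\eps\to0}\av\pb_w\bar a ,
\end{equation}
and set $B=b_0-mL$.

The first derivatives of $Z=Z_\rho$ are
\begin{equation}
\cE_\eps Z=2B\,Z,\qquad \cQ Z=2t\,Z,\qquad \bar\cQ Z=2\bar t\,Z .
\label{first}
\end{equation}
This is an instance of the familiar agreement between zeta function and point-splitting renormalization \cite{Moretti}, and can be seen as follows. By \eqref{insert}, both sides are regularizations of $\delta\ln Z=-\frac12\Tr(\delta D\,D^{-1})$. Write $D^{-1}=D^{-1}e^{-D^2}+\int_0^1ds\,De^{-sD^2}$. The first term, and the remainder of a sufficiently long heat expansion in the second, contribute equally in the two schemes. The difference is thus a universal polynomial in $m$ and its derivatives, whose dimension and spin are fixed by covariance under rescalings and rotations of $z$.

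For $\cQ$ and $\bar\cQ$ this polynomial has dimension two and spin $\pm2$, and no such polynomial exists. For $\cE$ it is a multiple of $m$, which we can evaluate for constant $m>0$ on the plane. There $\ln Z=\pi^{-1}m^2(\ln m^2-1)$ per unit area, so $\cE\ln Z=-2m\ln m^2$. On the other hand $b=2mK_0(2m\eps)$, so $b_0=-m\ln m^2$. The multiple is therefore zero, and \eqref{first} holds.

Now make a second variation supported away from the first. The local subtractions are unaffected, and $D^{-1}$ changes by $-D^{-1}\delta D\,D^{-1}$. Hence
\begin{equation}
\delta_1\delta_2\ln Z=\tfrac12\Tr(\delta_1D\,D^{-1}\delta_2D\,D^{-1}),
\end{equation}
which is Wick's rule for the connected two-point function of the bilinears \eqref{insert}. The kernel \eqref{G} obeys the Dirac equation for $z\ne w$, so we may use \eqref{M} inside this two-point function. Since the angular average symmetrizes $z$ and $w$, the connected part of $Z^{-1}W_\eps Z$ is the average of
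\begin{equation}
\tfrac18\epsilon^{\alpha\beta\gamma\delta}\langle M_{\alpha\beta}(z)M_{\gamma\delta}(w)\rangle_c
=\tfrac14\epsilon^{\alpha\beta\gamma\delta}\epsilon_{AB}\epsilon_{CD}\,
\langle u^A_\alpha(z)u^C_\gamma(w)\rangle\,\langle u^B_\beta(z)u^D_\delta(w)\rangle .
\end{equation}

Insert \eqref{G} on the right. The $SN$ terms vanish because $\epsilon_{AB}N^{AB}=0$. The $NN$ term involves only $N_{\alpha\gamma}(z,w)-N_{\gamma\alpha}(z,w)=O(\eps)$ in each factor, so it is $O(\eps^2)$. The $SS$ term is
\begin{equation}
\tfrac12\epsilon^{\alpha\beta\gamma\delta}S_{\alpha\gamma}S_{\beta\delta}=-4\Pf P,\qquad P_{\alpha\beta}=\tfrac12(S_{\alpha\beta}-S_{\beta\alpha}).
\end{equation}
Adding the disconnected part, which is given by \eqref{first}, we find
\begin{equation}
Z^{-1}W_\eps Z=4C_0-4\av\Pf P+O(\eps^2L^2),\qquad C_0=B\,\pa\pb B-\pa B\,\pb B-m^2B^2+t\bar t .
\label{WZ}
\end{equation}
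In the next section we show that
\begin{align}
\av\Pf P=C_0&+m^3B+\tfrac54B\,\pa\pb m-\tfrac12(\pa m\,\pb B+\pb m\,\pa B)-\tfrac14m\,\pa\pb B\nonumber\\
&+\frac1{\eps^4}-\frac{2m^2}{\eps^2}+\tfrac52m^4-m\,\pa\pb m-\tfrac12\pa m\,\pb m+O(\eps^2L^2).
\label{Pf}
\end{align}
The quantity $C_0$, which is quadratic in the nonlocal functions $B$, $t$ and $\bar t$, cancels in \eqref{WZ}. This cancellation would fail for any other nonzero power of the determinant. By \eqref{U} and \eqref{first}, what remains is exactly $-Z^{-1}U_\eps Z$. All the errors are controlled by finitely many derivatives of $V$ and $V'$, and are thus locally uniform in $\rho$. Given \eqref{Pf}, the result follows.

Classical geometry appears in the singularities of $Z_\rho$. By section 1, every solution of the classical constraints projects to a point $(m,\bar g)$ at which some $Z_\rho$ diverges. If the zero mode there is unique up to scale, the differential of $Z_\rho^{-2}$ is proportional to $\delta I$ evaluated on that mode, that is, to the classical momentum \eqref{theta}. The family $Z_\rho$ is thus a quantum counterpart of a complete integral of the Hamilton-Jacobi equation.

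The form of \eqref{Z} has two antecedents. The massless version of $I$ is Wieland's boundary action for minimal surfaces in Euclidean gravity \cite{Wieland}. In the discrete Euclidean theory, generating functions of spin networks are inverse square roots of determinants \cite{Westbury,CM}, or inverse squares of Ising partition functions \cite{BCL}. They obey discrete flatness constraints \cite{BL}, and have poles at embedded polyhedra \cite{LB}. To my knowledge, a corresponding solution of a renormalized continuum equation has not been given before.

\section{The Short-Distance Expansion}

It remains to derive \eqref{Pf}. For $z\neq w$, the Dirac equation reads
\begin{align}
\pb_za&=-m(z)b(w,z),&\pb_zb&=m(z)\bar a,&\pa_z\bar a&=m(z)b,\nonumber\\
\pb_wa&=m(w)b,&\pa_wb&=m(w)a,&\pa_w\bar a&=-m(w)b(w,z),
\label{eom}
\end{align}
where omitted arguments are $(z,w)$. These equations are symmetric under the exchange of holomorphic and antiholomorphic coordinates, combined with $a\leftrightarrow-\bar a$ and $b(z,w)\leftrightarrow b(w,z)$. We call this operation reflection.

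Derivatives $\pa$ and $\pb$ without subscripts now act on $X$, so that $\pa_{z,w}=\frac12\pa\pm\pa_\zeta$. Subscripts $e$ and $o$ denote the parts even and odd in $\zeta$; for a function of one point, such as $m$, they refer to $m(z)$. Primes denote $d/dL$, and $\simeq$ denotes equality up to $O(\eps^2L^2)$. By \eqref{had}, each function has an expansion in monomials $\zeta^j\bar\zeta^l$ with coefficients linear in $L$. The functions $a$ and $\bar a$ are odd, and $P_{\alpha\beta}$ is the even part of $S_{\alpha\beta}$.

Using \eqref{eom} and $m_o=\frac12(\zeta\pa m+\bar\zeta\pb m)+O(\eps^3)$, we find at once
\begin{align}
P_{12}&=b_e\simeq B,\nonumber\\
P_{14}&=(\pb_wb)_e=\pb b_e-m_o\bar a\simeq\pb B+\tfrac12(\pb m+e^{2i\varphi}\pa m),\label{P1}\\
-P_{23}&=(\pa_zb)_e=\pa b_e+m_oa\simeq\pa B+\tfrac12(\pa m+e^{-2i\varphi}\pb m).\nonumber
\end{align}
Differentiating \eqref{eom} once more gives $(\pa_w\pb_zb)_e\simeq-m^2B$ and
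\begin{align}
J\equiv(\pa_z\pb_zb+\pa_w\pb_wb)_e&\simeq(\pa m)_o\,\bar a-(\pb m)_o\,a+2m^2B\nonumber\\
&\simeq 2m^2B-\pa\pb m-\tfrac12(e^{2i\varphi}\pa^2m+e^{-2i\varphi}\pb^2m).
\end{align}
Expanding $\pa\pb=(\pa_z+\pa_w)(\pb_z+\pb_w)$ and $4\pa_\zeta\pb_\zeta=(\pa_z-\pa_w)(\pb_z-\pb_w)$, we obtain
\begin{equation}
P_{34}=(\pa_z\pb_wb)_e\simeq\pa\pb B+m^2B-J,\qquad \pa_\zeta\pb_\zeta b_e\simeq\tfrac12J-\tfrac14\pa\pb B .
\label{P2}
\end{equation}
Equations \eqref{P1} and \eqref{P2} yield two of the three terms of the Pfaffian:
\begin{align}
\av(P_{12}P_{34}+P_{14}P_{23})\simeq{}&B(\pa\pb-m^2)B+B\,\pa\pb m-\pa B\,\pb B\nonumber\\
&-\tfrac12(\pa m\,\pb B+\pb m\,\pa B)-\tfrac12\pa m\,\pb m .
\label{part1}
\end{align}

For the third term we must go to higher order. Let $d$ be the coefficient of $\zeta\bar\zeta$ in $b_e$. The angular average of the second equation in \eqref{P2} is $d+2d'=m^2B-\frac12\pa\pb m-\frac14\pa\pb B$. Since $B'=-m$, this gives
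\begin{equation}
d=m^2B-\tfrac14\pa\pb B-\pa\pb m+2m^3 .
\end{equation}
The coefficient of $\zeta\bar\zeta$ in $m_eb_e$ is then
\begin{equation}
Y=md+\tfrac14B\,\pa\pb m,\qquad\text{with}\quad Y'=-m^4 .
\end{equation}

Next, \eqref{eom} implies $\pb_\zeta a=-m_eb_e+m_ob_o$. At lowest order this gives
\begin{equation}
a=\frac1\zeta-t\zeta-(mB+m^2)\bar\zeta+O(\eps^3L).
\end{equation}
At the next order, the coefficient $c$ of $\zeta\bar\zeta^2$ in $a$ obeys $2c+c'=-(Y-Y_1)$, where $Y_1$ is the coefficient of $\zeta\bar\zeta$ in $m_ob_o$. Hence $-(c+c')=\frac12(Y-Y_1)+\frac14(Y-Y_1)'$, and
\begin{equation}
P_{13}=-\pa_\zeta a=\frac1{\zeta^2}+t-m^2e^{-2i\varphi}+\Big[\tfrac12(Y-Y_1)+\tfrac14(Y-Y_1)'\Big]\bar\zeta^2+\cdots .
\end{equation}
The omitted terms are either $O(\eps^4L)$, or of second order with an angular dependence different from that of $\bar\zeta^2$. The reflection of this expression is $-P_{24}$, and reflection preserves $Y$ and reverses the sign of $Y_1$. Therefore
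\begin{equation}
-\av P_{13}P_{24}\simeq\frac1{\eps^4}-\frac{2m^2}{\eps^2}+t\bar t+m^4+Y+\tfrac12Y' .
\label{part2}
\end{equation}
The sum of \eqref{part1} and \eqref{part2} is \eqref{Pf}, which completes the proof.

As a check, take constant $m$ on the plane. Then $t=0$, and the exact propagator gives $\Pf P=4m^4[K_2(2m\eps)^2-K_0(2m\eps)^2]$. Its expansion is $-m^2B^2+m^3B+\eps^{-4}-2m^2\eps^{-2}+\frac52m^4$, in agreement with \eqref{Pf}.

\section{The Torus and the Naive Interpretation}

Now let $\Sigma$ be a torus with the periodic spin structure. The classical spacetimes of interest are quotients of $-dt^2+t^2d\alpha^2+dy^2$. Their holonomy is $\mathrm{diag}(e^{\oint k},e^{-\oint k})$, where $k=\frac12d\alpha$ may be regarded as a constant covector $(k_1,k_2)$. On the York slices, $m$ is constant and $\bar g=|dx^1+\tau dx^2|^2/\tau_2$, with $x^1$ and $x^2$ of period one. We call such configurations homogeneous, and write
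\begin{equation}
v=4m^2=\tfrac14K^2\Omega^2,\qquad k^2=\bar g^{ij}k_ik_j=\frac{|k_2-\tau k_1|^2}{\tau_2}.
\end{equation}
Classically $v=k^2$, and the nonzero principal curvature is in the direction of $k$. Since $K\Omega^2$ is a constant of motion, $v$ is proportional to York time along each trajectory.

For this holonomy $D=D_k\oplus D_{-k}$, and the two summands are transposes of each other up to sign. Hence $Z=1/F$, where $F^2=\det D_k^2$. Near any of its zeros, $\det D_k^2$ is the square of a finite determinant times a nonvanishing function, so $F$ is an entire function of $k\in\mathbb C^2$. For homogeneous configurations, $F$ is the zeta-regularized product
\begin{equation}
F=\prod_{p\in2\pi\mathbb Z^2}\tfrac14\left(v-k^2+p^2-2i\,p\cdot k\right).
\end{equation}
On the ellipse $k^2=v$, the factors with $p\neq0$ give
\begin{equation}
\nu(k,\tau)=\prod_{p\ne0}\tfrac14\left(p^2-2i\,p\cdot k\right).
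\label{nu}
\end{equation}
This function is entire in $k$, vanishes exactly where its factors do, and is positive for real $k$.

The curve $F=0$ is the spectral curve of $D$, known from the theory of immersed tori \cite{Taimanov}. Because $\nu>0$, the implicit function theorem shows that the ellipse persists as a smooth real oval, transverse to the rays from the origin, for all real $(m,\bar g)$ near a homogeneous configuration with $m>0$. On this open set of configurations we define
\begin{equation}
\Psi_f[m,\bar g]=\frac14\int d^2k\,f(k)\,\delta(F),
\label{Psif}
\end{equation}
keeping only the contribution of the oval. Here $f$ is an even function or distribution on the punctured plane that is smooth along rays.

Each $\Psi_f$ is an exact solution. The diffeomorphism and Weyl conditions are inherited directly from $1/F$. The operator $W_\eps+U_\eps$ is of second order, so it maps a function $\Phi(F)$ to $A_2\Phi''+A_1\Phi'+A_0\Phi$, with coefficients entire in $k$. Setting ${\cal N}_\eps=2A_2-FA_1+F^2A_0$, we have
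\begin{equation}
(W_\eps+U_\eps)F^{-1}={\cal N}_\eps F^{-3},\qquad (W_\eps+U_\eps)\,\delta(F)=\tfrac12{\cal N}_\eps\,\delta''(F).
\end{equation}
By section 3, ${\cal N}_\eps\to0$ locally uniformly away from $F=0$. Cauchy's formula extends this convergence to all $k$ and to all derivatives, so $\Psi_f$ satisfies \eqref{WDW}. If $f$ is $\mathrm{SL}(2,\mathbb Z)$ invariant, $\Psi_f$ is also invariant under large diffeomorphisms.

In the naive Schr\"odinger interpretation, the amplitude for a homogeneous slice is simply the value of $\Psi_f$ there,
\begin{equation}
\psi_f(v,\tau)=\int d^2k\,f(k)\,\frac{\delta(v-k^2)}{\nu(k,\tau)} .
\label{psi}
\end{equation}
This is the counterpart in our representation of the York time wave function of Ref.~\cite{Carlip}, which is defined by fixing $K$ rather than $K\Omega$. Carlip found no operator ordering for which his wave function obeys a closed Schr\"odinger or Klein-Gordon equation. For \eqref{psi} we can prove a stronger statement.

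\smallskip
{\it Let ${\cal L}$ be a linear differential operator of finite order, with continuous coefficients, on an open set of $(v,\tau)$. Suppose that ${\cal L}\psi_f=0$ either for all smooth $f$ homogeneous of one fixed degree $2\kappa$, or for all modular invariant $f$. Then ${\cal L}=0$.}
\smallskip

Suppose not, and let ${\cal L}$ have order $N$ and nonzero principal symbol $\ell$ at a point $(v_0,\tau_0)$. Write $k=r\,n(\theta)$, where $n(\theta)$ is a unit covector for $\tau=\tau_0$, and let $h(\theta,\tau)=n^2$. If $f=r^{2\kappa}\beta(\theta)$, then $\psi_f$ is proportional to $\int d\theta\,\beta\,\Gamma$, with
\begin{equation}
\Gamma(\theta;v,\tau)=\frac{v^\kappa h^{-1-\kappa}}{\nu\big(\sqrt{v/h}\;n,\tau\big)} .
\end{equation}
Under the first hypothesis, then, ${\cal L}\Gamma=0$ at $(v_0,\tau_0)$ for every real $\theta$.

The second hypothesis leads to the same conclusion. By continuity of the coefficients, we may choose $\tau_0$ so that primitive integer covectors $j$ have distinct lengths apart from $\pm j$. For $\Phi$ smooth with compact support in $(0,\infty)$, the locally finite sum
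\begin{equation}
f(k)=\sum_j\int_0^\infty ds\,\Phi(s)\,\delta^2(k-sj)
\end{equation}
is modular invariant. If $\Phi$ has small support and equals $s^{2\kappa+1}$ near the relevant value of $s$, only one pair $\pm j$ contributes near $(v_0,\tau_0)$, and $\psi_f$ is a multiple of $\Gamma$ for that direction. Rational directions are dense, so again ${\cal L}\Gamma=0$ for all real $\theta$.

Now continue to complex $\theta$, so that $k$ ranges over the complex conic $k^2=v_0$. At $(v_0,\tau_0)$, all derivatives of $\Gamma$ are meromorphic in $\theta$. The factor $E_p=p^2-2ip\cdot k$ of $\nu$ vanishes at the two points
\begin{equation}
k=k_R-\tfrac i2p,\qquad k_R\ \text{real},\quad k_R\cdot p=0,\quad k_R^2=v_0+\tfrac14p^2 .
\end{equation}
These zeros are simple in $\theta$, and no other factor vanishes there, since $p=-2\,\mathrm{Im}\,k$. The pole of order $N+1$ in ${\cal L}\Gamma$ therefore vanishes only if
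\begin{equation}
\ell(dE_p)=0\qquad\text{for all }p\ne0,
\label{symb}
\end{equation}
where $dE_p$ is the differential in $(v,\tau)$ at fixed $\theta$.

To compute this differential, represent $\delta\tau$ by the traceless tensor $c=\delta\bar g^{-1}$. Then $\delta k=k\,[\delta v-c(k,k)]/2v$, and
\begin{equation}
dE_p=c(p,p)-2i\,c(p,k)-\frac{p^2}{2v}\big[\delta v-c(k,k)\big].
\end{equation}
Put $|p|=2\sqrt{v_0}\sinh\eta$, and use an oriented orthonormal frame whose first vector is along $p$. We find
\begin{equation}
dE_p=-\frac{p^2}2\left[\frac{\delta v}{v}+c_{11}\cosh2\eta\pm i\,c_{12}\,(\sinh2\eta+2\coth\eta)\right],
\label{dE}
\end{equation}
where the sign distinguishes the two choices of $k_R$.

The product of $\ell(dE_p)$ over the two signs is a rational function of $p$. By \eqref{symb} it vanishes on the lattice, and so it vanishes identically. For at least one sign, then, $\ell$ vanishes on the whole analytic family \eqref{dE}, parametrized by $\eta$ and the direction of $p$. Rotating $p$ rotates the pair of coefficients of $c_{11}$ and $c_{12}$, while the sum of their squares,
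\begin{equation}
\cosh^22\eta-(\sinh2\eta+2\coth\eta)^2=1-8\cosh^2\eta-4\coth^2\eta,
\end{equation}
varies with $\eta$. The complexified family thus fills an open set of directions in the three-dimensional cotangent space. Hence $\ell=0$, a contradiction.

In particular, no ordering of the reduced Klein-Gordon equation holds for the naive wave functions. Nor can one be recovered by a change of the variables $(v,\tau)$, or by multiplying $\psi_f$ by a smooth nonvanishing function of them.

\section{The Faddeev-Popov Factor}

Woodard \cite{Woodard} proposed that the inner product of two solutions should contain gauge-fixing conditions for all the constraints, together with their Faddeev-Popov determinant; see also \cite{Barv,HM}. As in Ref.~\cite{Carlip}, we absorb a square root of this determinant into each wave function. The natural gauge here sets the nonzero Fourier modes of $\mu$ and $m$ to zero, and so restricts $\Psi_f$ to homogeneous configurations.

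Let us compute the determinant on a York slice. Take $\bar g$-orthonormal coordinates with the first axis along $k$, so that $K^i{}_j=\mathrm{diag}(4m/\Omega,0)$ and $|k|=2m$. A deformation with lapse $\Omega n$ and shift $y^i$ produces
\begin{equation}
\Omega^{-2}\delta g_{ij}=8mn\,\delta_{i1}\delta_{j1}+\pa_iy_j+\pa_jy_i,\qquad \Omega\,\delta K=(\bar\Delta-16m^2)n .
\end{equation}
For a mode $e^{ip\cdot x}$, the trace of the first equation gives $\delta\Omega/\Omega=2mn+\frac i2p\cdot y$. The variations of the gauge conditions are then
\begin{equation}
\begin{pmatrix}(\delta g_{11}-\delta g_{22})/2\Omega^2\\ \delta g_{12}/\Omega^2\\ 4\,\delta m\end{pmatrix}
=\begin{pmatrix}p_1&-p_2&4m\\ p_2&p_1&0\\ 2mp_1&2mp_2&-p^2-8m^2\end{pmatrix}
\begin{pmatrix}iy_1\\ iy_2\\ n\end{pmatrix}.
\end{equation}
The determinant of this matrix is
\begin{equation}
-\left[(p^2)^2+16m^2p_1^2\right]=-(p^2-2i\,p\cdot k)(p^2+2i\,p\cdot k).
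\end{equation}
If the products of the two factors are each regularized as in \eqref{nu}, the Faddeev-Popov determinant is $\nu(k,\tau)^2$, up to a numerical constant. Its square root is exactly the function that spoiled the equation of motion for \eqref{psi}.

The determinant depends on the momenta, so its quantization requires an ordering. We use the expression just found, and let the holonomy $k$, which is an observable, act first on the state by multiplying $f$. With this prescription the gauge-fixed wave function is
\begin{equation}
\hat\psi_f(v,\tau)=\int d^2k\,f(k)\,\delta(v-k^2).
\end{equation}
Let $\Delta_0=-\tau_2^2(\pa_{\tau_1}^2+\pa_{\tau_2}^2)$. For any function $\Phi$ of $x=k^2$ we have $\Delta_0\Phi=-\pa_xx^2\pa_x\Phi$. This is immediate for $k=(0,1)$, where $x=1/\tau_2$, and follows in general by $\mathrm{SL}(2,\mathbb R)$ covariance. Since $\pa_xx^2\pa_x$ is a symmetric operator, we obtain
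\begin{equation}
\left[\frac\pa{\pa v}v^2\frac\pa{\pa v}+\Delta_0\right]\hat\psi_f=0 .
\label{KG}
\end{equation}
This is the Klein-Gordon operator of equation (3.6) of Ref.~\cite{Carlip}, with $v$ as the clock. The source term found there, which measured the departure from reduced phase space quantization, is absent.

We can also go in the opposite direction. For $f=r^{-1+2i\omega}\beta(\theta)$,
\begin{equation}
\hat\psi_f=\tfrac12v^{-1/2+i\omega}\int d\theta\,\beta(\theta)\,h(\theta,\tau)^{-1/2-i\omega},
\end{equation}
and $h^{-1}$ is the Poisson kernel of the hyperbolic plane. For real $\omega$, this Poisson transform is a bijection from even distributions $\beta$ onto the solutions of $\Delta_0\phi=(\frac14+\omega^2)\phi$ that grow at most exponentially with hyperbolic distance \cite{Helgason}. It commutes with $\mathrm{SL}(2,\mathbb R)$, so $f$ is modular invariant whenever $\phi$ is. We conclude the following.

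\smallskip
{\it Let $\phi$ be a Maass cusp form or a unitary Eisenstein series for $\mathrm{SL}(2,\mathbb Z)$, with eigenvalue $\frac14+\omega^2$ and $\omega>0$. For each sign, $v^{-1/2\pm i\omega}\phi(\tau)$ is the gauge-fixed wave function of an exact, modular invariant solution $\Psi_f$ of the full Wheeler-DeWitt equation, with a unique even homogeneous $f$.}
\smallskip

These eigenfunctions are complete in the orthogonal complement of the constants in $L^2$ of moduli space \cite{Iwaniec}. The Klein-Gordon product of \eqref{KG} is conserved, and on the modes of one frequency sign, $\Xi=\sqrt v\,\hat\psi_f$ obeys
\begin{equation}
i\frac{\pa\,\Xi}{\pa v}=v^{-1}\left(\Delta_0-\tfrac14\right)^{1/2}\Xi .
\end{equation}
This is the reduced Schr\"odinger equation of Ref.~\cite{Carlipobs}, with the ordering shift $\Delta_0\to\Delta_0-\frac14$. The difference between $\ln v$ and the logarithm of York time is a function of the conserved energy, and affects only the phase of each mode. With our ordering of the Faddeev-Popov factor, the two quantizations therefore agree mode by mode, and at all times.

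\section{Remaining Questions}

These results leave several matters open. The counterterms \eqref{U} are part of the definition of our equation. The solutions show that the constraints are mutually consistent, but I have not shown that their algebra closes on arbitrary functionals, or that the $Z_\rho$ span all solutions. The ordering in section 6 is likewise a prescription, and is not derived from a functional measure.

It would also be interesting to return to the representation in which $K$ itself is diagonal. Formally, the wave function at fixed York time $T$ is the integral of $Z_\rho$ over $m$ against a Gaussian whose variance is proportional to $T$. This is a quartic theory of commuting spinors, which I have not attempted to construct. Section 5 therefore settles Carlip's question in the half-density representation, but does not compute his particular functional Fourier transform.

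Finally, the solutions \eqref{Z} exist in every genus, while our comparison with the reduced theory is limited to the torus. The natural next step is to ask whether the Faddeev-Popov determinant equals $Z_\rho^{-2}$, with zero modes removed, on every surface. A cosmological constant appears to need a further idea, since it adds to \eqref{C} a term of fourth order in the momenta.

\end{document}
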